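\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}{Claim}[Thm]
\newtheorem{Problem}{Problem}
\newenvironment{cproof}{\par\noindent$\vdash$\ }{\hfill$\dashv$\par\medskip}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\dn}{\mathbin{\upharpoonright}}
\newcommand{\up}{\mathbin{\uparrow}}

\title{\bf The $\kappa$-Freese-Nation property,\\
$V_\kappa$-like submodels and ladder systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

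Let $\kappa$ be a regular cardinal. A \emph{$\kappa$-FN mapping} on a partial
ordering $P$ is a function $f:P\to[P]^{<\kappa}$ such that, whenever $p\le q$,
some element of $f(p)\cap f(q)$ lies between $p$ and $q$. If there is one, $P$
has the \emph{$\kappa$-Freese-Nation property} ($\kappa$-FN). The case
$\kappa=\aleph_0$ comes from the work of Freese and Nation \cite{FN} on
projective lattices. The case $\kappa=\aleph_1$ is due to Heindorf and Shapiro
\cite{HS}, and the general notion to Fuchino, Koppelberg and Shelah \cite{FKS}.

For $Q\subseteq P$ and $p\in P$, put $Q\dn p=\{q\in Q:q\le p\}$ and
$Q\up p=\{q\in Q:q\ge p\}$. We call $Q$ a \emph{$\kappa$-sub-ordering} of $P$,
written $Q\le_\kappa P$, if each $Q\dn p$ has a cofinal subset, and each
$Q\up p$ a coinitial subset, of size $<\kappa$. This relation is transitive,
and a union of fewer than $\kappa$ many $\kappa$-sub-orderings is again one.
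We shall also use the following facts.

\begin{Lemma}[\cite{FKS}]\label{basic}
Let $\kappa$ be regular.
\begin{enumerate}
\item[\rm a)] If $|P|\le\kappa$, then $P$ has the $\kappa$-FN.
\item[\rm b)] Let $(P_\alpha)_{\alpha\le\delta}$ be increasing and continuous,
with $\delta$ a limit. If each $P_\alpha$, $\alpha<\delta$, is a
$\kappa$-sub-ordering of $P_\delta$ with the $\kappa$-FN, then $P_\delta$ has
the $\kappa$-FN.
\item[\rm c)] If $|P|\ge\kappa$, then $P$ has the $\kappa$-FN if and only if
$Q\le_\kappa P$ for club many $Q\in[P]^\kappa$.
\end{enumerate}
\end{Lemma}

From now on $\kappa$ is regular and uncountable, and \emph{small} means of size
$<\kappa$. A submodel $M\prec\cH(\chi)$ is \emph{$V_\kappa$-like} if it is the
union of an increasing sequence $(M_\alpha)_{\alpha<\kappa}$ of small elementary
submodels with $M_\alpha\in M_{\alpha+1}$. Consider the following conditions
on $P$.
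\begin{enumerate}
\item[1)] $P$ has the $\kappa$-FN.
\item[2)] Player II has a simple winning strategy in the game
$\mathcal G^\kappa(P)$ of \cite{FKS}.
\item[3)] For all sufficiently large $\chi$, we have $P\cap M\le_\kappa P$
whenever $M\prec\cH(\chi)$ is $V_\kappa$-like and $P,\kappa\in M$.
\item[4)] For some sufficiently large $\chi$ there is a cofinal
$\cD\subseteq[\cH(\chi)]^{<\kappa}$ such that
$P\cap\bigcup_{\alpha<\kappa}D_\alpha\le_\kappa P$ for each increasing sequence
$(D_\alpha)_{\alpha<\kappa}$ in $\cD$ with $D_\alpha\in D_{\alpha+1}$.
\end{enumerate}
In ZFC we have $1)\Rightarrow2)\Rightarrow3)\Leftrightarrow4)$ (see
\cite{FKS,FS} and the beginning of section \ref{ladders}). We refer to 3) as the
\emph{internal $\kappa$-FN}. Thus the four conditions are equivalent for all
$P$ of size $\le\lambda$ just when the following holds:
\begin{quote}
$\FS(\kappa,\lambda)$: every partial ordering of size $\le\lambda$ with the
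internal $\kappa$-FN has the $\kappa$-FN.
\end{quote}

Fuchino and Soukup \cite{FS} introduced a relative of the very weak square of
Foreman and Magidor \cite{FM}. Their principle $\Box^{***}_{\kappa,\mu}$ asks
for a sequence $(C_\alpha)_{\alpha<\mu^+}$ and a club $D\subseteq\mu^+$ such
that, for $\delta\in D$ with $\cf(\delta)\ge\kappa$, the set $C_\delta$ is a
cofinal subset of $\delta$, and each small subset of $C_\delta$ is included in
a small $C_\alpha\subseteq\delta$ with $\alpha<\delta$. Their main theorem is:

\begin{Thm}[{\cite[Theorem 10]{FS}}]\label{old}
$\FS(\kappa,\lambda)$ holds provided that
\begin{enumerate}
\item[\rm i)] $\cf([\mu]^{<\kappa})=\mu$ whenever $\kappa<\mu<\lambda$ and
$\cf(\mu)\ge\kappa$, and
\item[\rm ii)] $\Box^{***}_{\kappa,\mu}$ holds whenever $\kappa<\mu<\lambda$ and
$\cf(\mu)<\kappa$.
\end{enumerate}
\end{Thm}

They also showed that $\FS(\aleph_1,\aleph_{\omega+1})$ fails under GCH and
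Chang's conjecture for $\aleph_\omega$. Another counterexample was built by
Fuchino, Geschke, Shelah and Soukup \cite{FGSS} from the strongly almost disjoint
ladder system of Hajnal, Juh\'asz and Shelah \cite{HJS}. Later positive results
of this kind, on complete Boolean algebras \cite{FGSS}, coloring numbers
\cite{F} and Davies trees \cite{SS}, again combine a square principle with an
assumption on cardinal arithmetic.

In this paper we determine in ZFC exactly when the conclusion of Theorem
\ref{old} is true. Theorem \ref{main} says that
\begin{quote}\it
$\FS(\kappa,\lambda)$ holds if and only if no regular cardinal in
$(\kappa,\lambda]$ carries an almost free evasive $\kappa$-ladder system.
\end{quote}
These notions are defined in section \ref{ladders}. The form of the criterion is
inspired by the ladder system characterization of the Fodor-type Reflection
Principle due to Fuchino, Sakai, Soukup and Usuba \cite{FSSU}. The proof rests on
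two lemmas in section \ref{chains}, which produce large $\kappa$-sub-orderings
from the internal $\kappa$-FN itself and so take the place of cardinal
arithmetic.

In section \ref{arithmetic} we deduce that \emph{hypothesis {\rm i)} can be
deleted from Theorem \ref{old}} (Theorem \ref{drop}). If ii) is deleted instead,
the internal $\kappa$-FN still implies the $\kappa^+$-FN (Theorem \ref{plus}).
Section \ref{square} gives two converses. When $2^{<\kappa}=\kappa$, the
criterion becomes an approachability property, with no further assumption on
cardinal arithmetic (Theorem \ref{explicit}). And under i), hypothesis ii) is
necessary if $\FS(\theta,\lambda)$ is to hold for all regular $\theta\ge\kappa$
(Theorem \ref{necessary}).

As to notation, $\chi$ is always a regular cardinal above $\kappa$, and
$\cf([X]^{<\kappa})$ is the cofinality of $[X]^{<\kappa}$ under inclusion. We put
$E^\nu_\kappa=\{\delta<\nu:\cf(\delta)=\kappa\}$ and, in a partial ordering,
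$[p,q]=\{r:p\le r\le q\}$. For elements of a partial ordering, ``above'' and
``below'' allow equality.

\section{Ladder systems}\label{ladders}

By a \emph{model} we mean a $V_\kappa$-like $M\prec\cH(\chi)$ with $\kappa\in M$.
Every subset of $\cH(\chi)$ of size $\le\kappa$ is included in a model. A model
$M$ has size $\kappa$ and satisfies:
\begin{enumerate}
\item[m1)] $\kappa\subseteq M$, so each element of $M$ of size $\le\kappa$ is a
subset of $M$ \cite[Lemma 3.2]{FKS};
\item[m2)] each small subset of $M$ is included in a small element of $M$.
\end{enumerate}
Consider a statement about $M\cap Z$, for a fixed set $Z$. We say that it holds
for \emph{almost all} models if there are $\chi$ and $x$ with $Z,x\in\cH(\chi)$
such that it holds for all models $M\prec\cH(\chi)$ with $x\in M$. In that case,
for all sufficiently large $\chi^*$, it holds for every model
$M\prec\cH(\chi^*)$ containing $Z$ and the parameters of the statement. Indeed,
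by elementarity $M$ contains a suitable pair $(\cH(\chi),x)$, and
$M\cap\cH(\chi)$ is a model.

Hence $P$ has the internal $\kappa$-FN if and only if $P\cap M\le_\kappa P$ for
almost all models $M$. This also gives $4)\Rightarrow3)$: if a model $M$ contains
$\cD$ and $\cH(\chi)$, then by m1) and m2) the set $M\cap\cH(\chi)$ is the union
of a sequence as in 4).

A \emph{ladder} on an ordinal $\delta$ of cofinality $\kappa$ is a cofinal subset
of $\delta$ of order type $\kappa$. For regular $\nu>\kappa$, a
\emph{$\kappa$-ladder system on $\nu$} is a sequence
$\cA=(A_\delta)_{\delta\in S}$, where $S\subseteq E^\nu_\kappa$ is
\emph{stationary} and $A_\delta$ is a ladder on $\delta$. A model $M$
\emph{catches} $\cA$ if $\delta=\sup(M\cap\nu)$ belongs to $S$ and
$|A_\delta\cap M|=\kappa$. We call $\cA$
\begin{itemize}
\item \emph{almost free} if, for each $\gamma<\nu$, the ladders $A_\delta$,
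$\delta\in S\cap\gamma$, can be made pairwise disjoint by removing a small set
from each;
\item \emph{evasive} if almost all models fail to catch it;
\item \emph{thin} if almost all models $M$ satisfy $|A_\delta\cap M|<\kappa$ for
every $\delta\in S\setminus M$.
\end{itemize}
As in \cite{FGSS}, we attach partial orderings of height two to $\cA$. For
$\gamma\le\nu$, let $P_\cA^\gamma$ consist of the points $x_\alpha=(0,\alpha)$
for $\alpha<\gamma$ and $y_\delta=(1,\delta)$ for $\delta\in S\cap\gamma$. The
only strict inequalities are $x_\alpha<y_\delta$ for $\alpha\in A_\delta$.

\begin{Lemma}\label{ladder}
Let $\cA=(A_\delta)_{\delta\in S}$ be a $\kappa$-ladder system on $\nu$.
\begin{enumerate}
\item[\rm a)] If $\cA$ is thin, it is evasive. If $\cA$ is almost free and
evasive, it is thin.
\item[\rm b)] If $\cA$ is thin, then $P_\cA^\gamma$ has the internal $\kappa$-FN
for all $\gamma\le\nu$.
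\item[\rm c)] $P_\cA^\nu$ does not have the $\kappa$-FN.
\item[\rm d)] If $P_\cA^\gamma$ has the $\kappa$-FN for all $\gamma<\nu$, then
$\cA$ is almost free.
\end{enumerate}
\end{Lemma}
\begin{proof}
a) The first assertion holds because $\sup(M\cap\nu)\notin M\cap\nu$. For the
second, let $M$ be a model that contains $\cA$ and does not catch it. Suppose
that $\delta\in S$ and $|A_\delta\cap M|=\kappa$. Then $\delta<\gamma$ for some
$\gamma\in M\cap\nu$. In $M$ there is a pairwise disjoint sequence
$(A'_\varepsilon)_{\varepsilon\in S\cap\gamma}$ with each
$A_\varepsilon\setminus A'_\varepsilon$ small. The ordinal $\delta$ is definable
from this sequence and any point of $A'_\delta\cap M$. So $\delta\in M$.

b) Let $M$ be a model as in the definition of thinness, with $\cA,\gamma\in M$.
By m1), a point $x_\alpha\notin M$ is comparable with no element of
$P_\cA^\gamma\cap M$. A point $y_\delta\notin M$ is comparable with fewer than
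$\kappa$ of them. Hence $P_\cA^\gamma\cap M\le_\kappa P_\cA^\gamma$.

For c) and d), note that a $\kappa$-FN mapping $f$ on $P_\cA^\gamma$ satisfies
$x_\alpha\in f(y_\delta)$ or $y_\delta\in f(x_\alpha)$ whenever
$\delta\in S\cap\gamma$ and $\alpha\in A_\delta$.

c) Given such an $f$ on $P_\cA^\nu$, choose $\delta\in S$ with
$f(x_\alpha)\subseteq P_\cA^\delta$ for all $\alpha<\delta$. Then $f(y_\delta)$
contains $x_\alpha$ for all $\alpha\in A_\delta$, so it is not small.

d) Given $f$ on $P_\cA^\gamma$, let
$A'_\delta=\{\alpha\in A_\delta:x_\alpha\notin f(y_\delta)\}$ for
$\delta\in S\cap\gamma$. Each ordinal lies in fewer than $\kappa$ of these sets.
So the graph joining $\delta$ and $\varepsilon$ when
$A'_\delta\cap A'_\varepsilon\ne\emptyset$ has components of size $\le\kappa$.
Enumerate each component in order type $\le\kappa$, and remove from $A'_\delta$
the sets preceding it in its component. This removes only a small set, since
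ladders on distinct ordinals have small intersection.
\end{proof}

\section{Chains of $\kappa$-sub-orderings}\label{chains}

Throughout this section, $P$ has the internal $\kappa$-FN.

\begin{Lemma}\label{hered}
Let $Q\le_\kappa P$. If $M$ is a model with $P,Q\in M$ and $P\cap M\le_\kappa P$,
then $Q\cap M\le_\kappa P$. In particular, $Q$ has the internal $\kappa$-FN.
\end{Lemma}
\begin{proof}
Elementarity and m1) give $Q\cap M\le_\kappa P\cap M$. Now use transitivity.
\end{proof}

\begin{Lemma}\label{chain}
If $(Q_\alpha)_{\alpha<\gamma}$ is an increasing sequence of
$\kappa$-sub-orderings of $P$ and $\cf(\gamma)\ne\kappa$, then
$\bigcup_{\alpha<\gamma}Q_\alpha\le_\kappa P$.
\end{Lemma}
\begin{proof}
We may assume that $\cf(\gamma)>\kappa$. Fix $p\in P$. By symmetry, it suffices
to show that the downward closures in $P$ of the sets $Q_\alpha\dn p$ are
eventually constant. If not, there is a strictly increasing sequence
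$(I_\xi)_{\xi<\kappa^+}$ in which $I_\xi$ is the downward closure of a small set
$R_\xi$.

Take a model $M$ containing $P$ and $(R_\xi)_{\xi<\kappa^+}$, with
$P\cap M\le_\kappa P$. By m1) and m2), $\delta=M\cap\kappa^+$ is an ordinal of
cofinality $\kappa$. The set
\[
I_\delta\cap M=\bigcup_{r\in R_\delta}(P\cap M)\dn r
\]
has a small cofinal subset $T$. By elementarity, each $t\in T$ lies in $I_\xi$
for some $\xi<\delta$. So $T\subseteq I_\xi$ for a single $\xi<\delta$. But then
$R_{\xi+1}\subseteq I_\delta\cap M\subseteq I_\xi$, contrary to
$I_\xi\subsetneq I_{\xi+1}$.
\end{proof}

For $\mu\ge\kappa$, say that $P$ \emph{has $\mu$-hulls} if each subset of $P$ of
size $\le\mu$ is included in a $\kappa$-sub-ordering of $P$ of size $\le\mu$.
Lemma \ref{chain} will let us prove this by induction on $\mu$, except at
singular cardinals of cofinality $\kappa$. The next lemma treats those.

\begin{Lemma}\label{critical}
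Let $\mu>\cf(\mu)=\kappa$. Suppose that $P$ has $\mu'$-hulls for all
$\mu'\in[\kappa,\mu)$ but does not have $\mu$-hulls. Then there is a thin
$\kappa$-ladder system on $\mu^+$.
\end{Lemma}
\begin{proof}
Fix an increasing sequence $(\mu_i)_{i<\kappa}$ of cardinals cofinal in $\mu$,
with $\mu_0>\kappa$. Call $X\subseteq P$ \emph{layered} if it is the union of an
increasing sequence of \emph{layers} $Q_i\le_\kappa P$, $i<\kappa$, with
$|Q_i|\le\mu_i$. Given any sets $W_i\subseteq P$ with $|W_i|\le\mu_i$, the
hypothesis lets us choose layers $Q_i\supseteq W_i$ by recursion on $i$.

A \emph{lower witness over $X$} is a triple $(K,p,B)$ such that
\begin{enumerate}
\item[w1)] $K\le_\kappa P$, $p\in K$, $B\subseteq(K\cap X)\dn p$ and
$|K|=|B|=\kappa$;
\item[w2)] each $t\in X\dn p$ is above fewer than $\kappa$ elements of $B$.
\end{enumerate}
\emph{Upper witnesses} are defined dually. Two witnesses $(K,p,B)$ and
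$(K',p',B')$, of either kind, are \emph{independent over $X$} if, whenever
$a\in K$ and $a'\in K'$ are comparable, some element of $X$ lies between them.

\begin{Claim}
Over some layered set there are $\mu^+$ pairwise independent witnesses.
\end{Claim}
\begin{cproof}
Suppose not. Construct layered sets $X^\xi$, $\xi<\kappa^+$, with layers
$Q^\xi_i$ increasing in $\xi$ for each $i$, as follows. Let $X^0$ include a set of
size $\mu$ which lies in no $\kappa$-sub-ordering of size $\mu$. Given $X^\xi$,
take a maximal family $\cW_\xi$ of pairwise independent witnesses over $X^\xi$.
It has size $\le\mu$, so we can arrange that $K'\subseteq X^{\xi+1}$ for all
$(K',p',B')\in\cW_\xi$. At a limit $\xi$, choose layers
$Q_i^\xi\supseteq\bigcup_{\eta<\xi}Q_i^\eta$.

By Lemma \ref{chain}, each $Q^*_i=\bigcup_{\xi<\kappa^+}Q^\xi_i$ is a
$\kappa$-sub-ordering of $P$. The set $X^*=\bigcup_{i<\kappa}Q_i^*$ has size
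$\mu$ and includes $X^0$, so it is not a $\kappa$-sub-ordering. By symmetry,
assume that $X^*\dn p$ has no small cofinal subset. In particular $p\notin X^*$.

For $i<\kappa$, choose $q_i\in X^*\dn p$ which is below no element of
$Q^*_i\dn p$. Each $t\in X^*\dn p$ is above $q_i$ for only boundedly many $i$.
Hence $B=\{q_i:i<\kappa\}$ has size $\kappa$. Take $K\le_\kappa P$ of size
$\kappa$ including $B\cup\{p\}$.

For each $a\in K$ and $i<\kappa$, choose a small cofinal subset of $Q_i^*\dn a$
and a small coinitial subset of $Q_i^*\up a$. All these sets and $B$ are included
in a single $X^\xi$. Then $(K,p,B)$ is a witness over $X^\xi$, and between any
comparable $a\in K$ and $a'\in X^*$ there is an element of $X^\xi$. So this
witness is independent of every member of $\cW_\xi$. It is not in $\cW_\xi$,
since $p\notin X^*$. This contradicts maximality.
\end{cproof}

By symmetry, we may now fix a set $X$ with layers $(Q_i)_{i<\kappa}$ and pairwise
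independent lower witnesses $(K_\alpha,p_\alpha,B_\alpha)$, $\alpha<\mu^+$,
over $X$.

\begin{Claim}\label{sparse}
Almost all models $M$ satisfy $|B_\alpha\cap M|<\kappa$ for every
$\alpha\in\mu^+\setminus M$.
\end{Claim}
\begin{cproof}
Let $M$ contain $P$, the sequence of layers and the sequence of witnesses, and
let $P\cap M\le_\kappa P$. Suppose that $\alpha\notin M$ and
$|B_\alpha\cap M|=\kappa$. Take a small cofinal subset $R$ of
$(P\cap M)\dn p_\alpha$, and a small $Y\in M$ with $R\subseteq Y\subseteq P$.

Some $r\in R$ is above $\kappa$ elements of $B_\alpha\cap M$. These lie in
$K_\alpha\dn r$, so some $s\in K_\alpha\dn r$ is above $\kappa$ of them. As $Y$
is small, there is $i<\kappa$ such that
\[
(*)_s\qquad
\text{for all }y\in Y,\text{ if }X\cap[s,y]\ne\emptyset
\text{ then }Q_i\cap[s,y]\ne\emptyset.
\]
Since $Q_i\dn p_\alpha$ has a small cofinal subset, w2) shows that fewer than
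$\kappa$ elements of $B_\alpha$ are below a member of $Q_i\dn p_\alpha$. Choose
$q\in B_\alpha\cap M$ such that $q\le s$ and $q$ is below no member of
$Q_i\dn p_\alpha$.

The objects $q,r,Y,i$ belong to $M$. By elementarity there are
$\beta\in M\cap\mu^+$ and $s'\in K_\beta\cap M$ such that $q\le s'\le r$ and
$(*)_{s'}$ holds with the same $i$. Now $\beta\ne\alpha$ and $s'\le p_\alpha$, so
independence gives $j<\kappa$ and $t\in Q_j$ with $s'\le t\le p_\alpha$. The set
$Q_j\up s'$ has a small coinitial subset which belongs to $M$ and is therefore
included in $M$. So we may take $t\in M$.

Then $t\le y$ for some $y\in R$. By $(*)_{s'}$ there is $t'\in Q_i$ with
\[
q\le s'\le t'\le y\le p_\alpha .
\]
This contradicts the choice of $q$.
\end{cproof}

Identify $X$ with a subset of $\mu$, and enumerate $B_\alpha$ without repetition
as $(b_{\alpha,i})_{i<\kappa}$. In terms of ordinal arithmetic, let
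$S=\{\delta\in E^{\mu^+}_\kappa:\mu\cdot\delta=\delta\}$. This set is stationary.
For $\delta\in S$, take a strictly increasing sequence
$(c_{\delta,i})_{i<\kappa}$ cofinal in $\delta$ and put
\[
A_\delta=\{\mu\cdot c_{\delta,i}+b_{\delta,i}:i<\kappa\}.
\]
This is a ladder on $\delta$. If $M$ contains $\mu$ and the identification, then
$|A_\delta\cap M|=\kappa$ implies $|B_\delta\cap M|=\kappa$. By Claim
\ref{sparse}, $(A_\delta)_{\delta\in S}$ is thin.
\end{proof}

\begin{Cor}\label{hulls}
Suppose that there is no thin $\kappa$-ladder system on $\mu^+$ for any singular
$\mu<|P|$ of cofinality $\kappa$. Then $P$ has $\mu$-hulls for all
$\mu\ge\kappa$.
\end{Cor}
\begin{proof}
We use induction on $\mu$, and may assume $\mu<|P|$. For $\mu=\kappa$, take
$P\cap M$ for a suitable model $M$. If $\cf(\mu)\ne\kappa$, cover the given set by
an increasing sequence, of length $\cf(\mu)$, of $\kappa$-sub-orderings of size
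$<\mu$, and apply Lemma \ref{chain}. In the remaining case apply Lemma
\ref{critical}.
\end{proof}

\section{The exact hypothesis for the characterization}\label{exact}

\begin{Thm}\label{main}
Let $\kappa$ be regular and uncountable, and let $\lambda\ge\kappa$. The
following are equivalent:
\begin{enumerate}
\item[\rm a)] $\FS(\kappa,\lambda)$;
\item[\rm b)] every partial ordering of height two and size $\le\lambda$ with the
internal $\kappa$-FN has the $\kappa$-FN;
\item[\rm c)] no regular $\nu\in(\kappa,\lambda]$ carries a thin $\kappa$-ladder
system;
\item[\rm d)] no regular $\nu\in(\kappa,\lambda]$ carries an almost free evasive
$\kappa$-ladder system.
\end{enumerate}
\end{Thm}
\begin{proof}
The implication a)$\Rightarrow$b) is trivial, and
b)$\Rightarrow$c)$\Rightarrow$d) follow from Lemma \ref{ladder}.

For c)$\Rightarrow$a), let $P$ have the internal $\kappa$-FN. We use induction on
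$\nu=|P|\le\lambda$, and by Lemma \ref{basic} may assume $\nu>\kappa$. By
Corollary \ref{hulls}, $P$ has $\mu$-hulls for all $\mu\ge\kappa$. By Lemma
\ref{hered} and the induction hypothesis, each $\kappa$-sub-ordering of $P$ of
size $<\nu$ has the $\kappa$-FN. So, by Lemma \ref{basic}, it suffices to write
$P$ as the union of a continuous increasing sequence of such sub-orderings.

\medskip\noindent
{\bf Case I:} $\nu$ is singular. We use a construction familiar from proofs of
Shelah's singular compactness theorem \cite{ShComp}. Let $\sigma=\cf(\nu)$, and
let $(\nu_i)_{i<\sigma}$ be a continuous increasing sequence of cardinals cofinal
in $\nu$, with $\nu_0\ge\kappa+\sigma$.

By recursion on $n<\omega$, choose sets $P_i^n\le_\kappa P$ of size $\nu_i$ for
$i<\sigma$, each with an enumeration of order type $\nu_i$. We require that the
sets $P_i^0$ cover $P$, and that $P_i^{n+1}$ contain, for every $j<\sigma$, all
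elements of $P_j^n$ with index $<\nu_i$.

As $\kappa$ is uncountable, $P_i=\bigcup_{n<\omega}P_i^n$ is a
$\kappa$-sub-ordering of size $\nu_i$. The sequence $(P_i)_{i<\sigma}$ is
increasing. If $i$ is a limit, then any element of $P_i^n$ has index $<\nu_j$ for
some $j<i$, and so lies in $P_j$. Thus the sequence is continuous.

\medskip\noindent
{\bf Case II:} $\nu$ is regular. Let $P=\{u_\alpha:\alpha<\nu\}$. Choose a
continuous increasing sequence $(P_\alpha)_{\alpha\le\nu}$ such that
$P_0=\emptyset$, $u_\alpha\in P_{\alpha+1}\le_\kappa P$ and $|P_{\alpha+1}|<\nu$.
By Lemma \ref{chain}, $P_\gamma\le_\kappa P$ whenever $\cf(\gamma)\ne\kappa$.
Hence
\[
S=\bigl\{\delta<\nu:P_\delta=\{u_\alpha:\alpha<\delta\}\text{ and }
P_\delta\not\le_\kappa P\bigr\}
\]
is a subset of $E^\nu_\kappa$. If $S$ is non-stationary, we finish by restricting
the sequence to a club.

Suppose that $S$ is stationary. After shrinking $S$, and reversing the order if
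necessary, we have for each $\delta\in S$ a point $p_\delta$ such that
$P_\delta\dn p_\delta$ has no small cofinal subset. For $\delta\in S$, take an
increasing sequence $(\delta_i)_{i<\kappa}$ of successor ordinals cofinal in
$\delta$. Choose $\alpha_i<\delta$ such that $u_{\alpha_i}\le p_\delta$ and
$u_{\alpha_i}$ is below no member of $P_{\delta_i}\dn p_\delta$. Then
$\alpha_i\ge\delta_i$, so a subsequence of the $\alpha_i$ forms a ladder
$A_\delta$ on $\delta$. By construction,
\[
(**)\qquad
|\{\alpha\in A_\delta:u_\alpha\le t\}|<\kappa
\quad\text{for every }t\in P_\delta\dn p_\delta .
\]
The following claim contradicts c).

\begin{Claim}
$(A_\delta)_{\delta\in S}$ is thin.
\end{Claim}
\begin{cproof}
Let $M$ be a model containing $P$, $(u_\alpha)_{\alpha<\nu}$ and
$(P_\alpha)_{\alpha\le\nu}$, with $P\cap M\le_\kappa P$. Given
$\delta\in S\setminus M$, let $\gamma\le\nu$ be the least ordinal in $M$ above
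$\delta$. Then $M\cap\gamma\subseteq\delta<\gamma$, so $\cf(\gamma)>\kappa$ by
m1). Thus $P_\gamma\le_\kappa P$, and $P_\gamma\cap M\le_\kappa P$ by Lemma
\ref{hered}. Also $P_\gamma\cap M\subseteq P_\delta$ by elementarity.

Now $(P_\gamma\cap M)\dn p_\delta$ contains $u_\alpha$ for each
$\alpha\in A_\delta\cap M$, and it has a small cofinal subset included in
$P_\delta\dn p_\delta$. By $(**)$, $A_\delta\cap M$ is small.
\end{cproof}

It remains to prove d)$\Rightarrow$c). If c) fails, let $\nu$ be the least
regular cardinal above $\kappa$ carrying a thin $\kappa$-ladder system $\cA$. By
the implication just proved, $\FS(\kappa,\lambda')$ holds for all
$\lambda'\in[\kappa,\nu)$. So, by Lemma \ref{ladder},\,b), $P_\cA^\gamma$ has the
$\kappa$-FN for each $\gamma<\nu$. By parts a) and d) of that lemma, $\cA$ is
evasive and almost free.
\end{proof}

One may also restrict a) to Boolean algebras. Let $B$ be the algebra generated
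freely by $P$ subject to its order, and for $Q\subseteq P$ let $\langle Q\rangle$
be the subalgebra generated by $Q$. For finite $u,v\subseteq P$, the product
$b=\prod_{a\in u}a\cdot\prod_{a'\in v}-a'$ is zero just when some $a\in u$ is
below some $a'\in v$. So, if $b\ne0$, the ideal of elements of $\langle Q\rangle$
disjoint from $b$ is generated by the members of the sets $Q\dn a'$, $a'\in v$,
and the complements of members of the sets $Q\up a$, $a\in u$. It follows that
$Q\le_\kappa P$ if and only if $\langle Q\rangle\le_\kappa B$. Since
$B\cap M=\langle P\cap M\rangle$ for elementary submodels $M$ containing $P$ and
$B$, Lemma \ref{basic},\,c) shows that $B$ is a counterexample to
$\FS(\kappa,\lambda)$ whenever $P$ is.

\section{Removing the cardinal arithmetic}\label{arithmetic}

To apply Theorem \ref{main} we need models that catch a given ladder system. The
following closure operation is a version of the iterated Skolem hull in the proof
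of \cite[Theorem 7]{FS}.

Fix $\chi$, $x\in\cH(\chi)$ and a countable set of Skolem functions for
$\cH(\chi)$. By recursion on $\xi<\kappa$, define $h_\xi:\cH(\chi)\to\cH(\chi)$.
For small $Y$, let $h_\xi(Y)$ be the closure of $Y\cup\xi\cup\{\kappa,x\}$ under
the Skolem functions and all $h_\eta$, $\eta<\xi$. This is a small elementary
submodel, increasing with $\xi$ and $Y$. For other $Y$, let $h_\xi(Y)=\emptyset$.
For $Z\subseteq\cH(\chi)$, let $\cl(Z)$ be the closure of
$Z\cup\kappa\cup\{\kappa,x\}$ under the Skolem functions and all $h_\xi$.

Call $Z$ \emph{self-covered} if $|Z|\le\kappa$ and each small subset of $Z$ is
included in a small element of $\cl(Z)$. Finite sets are self-covered, and so are
finite unions of self-covered sets.

\begin{Lemma}\label{closure}
If $Z$ is self-covered, then $\cl(Z)$ is a model containing $x$.
\end{Lemma}
\begin{proof}
The elementary submodel $M=\cl(Z)$ has size $\kappa$. Any small subset of $M$ is
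included in some $h_\xi(Y)$ with $Y\in[Z]^{<\kappa}$, and hence in some
$h_\xi(Y')$ with $Y'$ a small element of $M$. Such an $h_\xi(Y')$ is both an
element and a small elementary submodel of $M$. A recursion of length $\kappa$
now produces a sequence showing that $M$ is $V_\kappa$-like.
\end{proof}

Let $\Box^-_{\kappa,\mu}$ be the weakening of $\Box^{***}_{\kappa,\mu}$ in which
only the points $\delta$ of cofinality exactly $\kappa$ are considered. Recall
that $E^\nu_\kappa\in I[\nu]$ means that there is a sequence
$(a_\alpha)_{\alpha<\nu}$ such that, on a club, every $\delta\in E^\nu_\kappa$
has a ladder whose proper initial segments all belong to
$\{a_\alpha:\alpha<\delta\}$. Clearly $E^{\mu^+}_\kappa\in I[\mu^+]$ implies
$\Box^-_{\kappa,\mu}$. Shelah \cite{Sh351} proved that
$E^{\mu^+}_\kappa\in I[\mu^+]$ for every regular $\mu>\kappa$.

\begin{Prop}\label{catch}
A regular $\nu>\kappa$ carries no evasive $\kappa$-ladder system if either
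\begin{enumerate}
\item[\rm a)] $\cf([\beta]^{<\kappa})<\nu$ for all $\beta<\nu$, or
\item[\rm b)] $\nu=\mu^+$, $\Box^-_{\kappa,\mu}$ holds, and
$\cf([\eta]^{<\kappa})=\eta$ for each singular cardinal $\eta\le\mu$ of
cofinality $\kappa$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $(A_\delta)_{\delta\in S}$, a large $\chi$ and $x\in\cH(\chi)$ be given. In
case b), let $(C_\alpha)_{\alpha<\nu}$ and $D$ witness $\Box^-_{\kappa,\mu}$, and
assume that $x$ codes them and $\mu$. Choose $\delta\in S$ with
$\cl(\delta)\cap\nu=\delta$, and with $\mu<\delta\in D$ in case b). It suffices
to find a self-covered $Z\subseteq\delta$ with $|A_\delta\cap\cl(Z)|=\kappa$,
because $\cl(Z)$ then catches the system.

a) For $\beta<\delta$, the set $\cl(\{\beta\})$ contains an enumeration of a
cofinal subset of $[\beta]^{<\kappa}$ whose length is below $\nu$, and hence
below $\delta$. So each small subset of $\delta$ is included in a small element
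of $\cl(\{\beta,\rho\})$ for some $\beta,\rho<\delta$. Build $Z$ in $\kappa$
steps. At each step add the next point of $A_\delta$, together with such a pair
$\beta,\rho$ for the set of ordinals chosen so far.

b) We first deal with sequences in $\mu$.

\begin{Claim}
For each ordinal $\eta\le\mu$ and each $g:\kappa\to\eta$, there is a self-covered
$Z\subseteq\mu+1$ such that $g(i)\in\cl(Z)$ for $\kappa$ many $i$.
\end{Claim}
\begin{cproof}
We use induction on $\eta$. For $\eta\le\kappa$ take $Z=\emptyset$. Let
$\eta>\kappa$. If $\eta$ is not a cardinal, take a bijection $e:\eta\to|\eta|$ in
$\cl(\{\eta\})$, apply the induction hypothesis to $e\circ g$, and add $\eta$ to
the resulting set. If $\eta$ is a cardinal of cofinality $\ne\kappa$, then $g$ is
bounded in $\eta$ on a set of size $\kappa$, and the induction hypothesis applies
to that restriction. If $\eta$ is a cardinal of cofinality $\kappa$, then each
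small subset of $\eta$ is included in a small element of $\cl(\{\eta,\rho\})$ for
some $\rho<\eta$. As in a), we obtain a self-covered $Z\subseteq\eta+1$ including
the range of $g$.
\end{cproof}

Fix a ladder $C\subseteq C_\delta$ on $\delta$. For any $g:\kappa\to\delta$ there
is a self-covered $Z_g\subseteq\mu+1$ such that $g(i)\in\cl(C\cup Z_g)$ for
$\kappa$ many $i$. To see this, choose $\beta_i\in C$ greater than $g(i)$ and an
injection $e_i:\beta_i\to\mu$ in $\cl(\{\beta_i\})$, and apply the claim to
$i\mapsto e_i(g(i))$.

Let $g$ be the increasing enumeration of $A_\delta$. Choose
$g':\kappa\to\delta$ so that $C_{g'(i)}$ is small and contains the first $i$
elements of $C$. Put $Z=C\cup Z_g\cup Z_{g'}$. Since $C_{g'(i)}\in\cl(Z)$ for
unboundedly many $i$, the set $Z$ is self-covered. Also
$|A_\delta\cap\cl(Z)|=\kappa$.
\end{proof}

\begin{Thm}\label{drop}
Each of the following implies $\FS(\kappa,\lambda)$:
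\begin{enumerate}
\item[\rm a)] $\Box^{***}_{\kappa,\mu}$ holds whenever $\kappa<\mu<\lambda$ and
$\cf(\mu)<\kappa$;
\item[\rm b)] $\lambda\le\kappa^{+\kappa}$, and $\Box^-_{\kappa,\mu}$ holds for
each singular $\mu\in(\kappa,\lambda)$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorem \ref{main}, it suffices to apply Proposition \ref{catch} to each
regular $\nu\in(\kappa,\lambda]$. Part a) of the proposition always applies to
$\nu=\kappa^+$.

a) By \cite[Lemma 5]{FS}, if $\cf(\mu)<\kappa<\mu$ and $\Box^{***}_{\kappa,\mu}$
holds, then $\cf([\theta]^{<\kappa})<\mu$ for all $\theta<\mu$. Let
$\eta\in(\kappa,\lambda]$ be a limit cardinal with $\cf(\eta)\ge\kappa$. For
$\kappa\le\theta<\eta$ we get $\cf([\theta]^{<\kappa})<\theta^{+\omega}<\eta$,
and hence $\cf([\eta]^{<\kappa})=\eta$. So Proposition \ref{catch},\,a) applies
when $\nu$ is such an $\eta$ or its successor. Otherwise $\nu=\mu^+$, where
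$\mu>\kappa$ is regular or has cofinality $<\kappa$. Then $\Box^-_{\kappa,\mu}$
holds, by Shelah's theorem or by assumption, and Proposition \ref{catch},\,b)
applies.

b) Here each regular $\nu\in(\kappa^+,\lambda]$ is a successor $\mu^+$ for which
$\Box^-_{\kappa,\mu}$ holds, and no singular $\eta\le\mu$ has cofinality
$\kappa$. So Proposition \ref{catch},\,b) applies.
\end{proof}

If we assume no square principle at all, we lose only one cardinal.

\begin{Thm}\label{plus}
Suppose that $P$ has the internal $\kappa$-FN, and that
$\cf([\mu]^{<\kappa})=\mu$ for each singular $\mu<|P|$ of cofinality $\kappa$.
Then $P$ has the $\kappa^+$-FN. In particular, for $|P|\le\kappa^{+\kappa}$ the
internal $\kappa$-FN implies the $\kappa^+$-FN in {\rm ZFC}.
\end{Thm}
\begin{proof}
We use induction on $|P|$, and may assume $|P|>\kappa$. By Proposition
\ref{catch},\,a) and Lemma \ref{ladder},\,a), Corollary \ref{hulls} applies to
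$P$. Let $\sigma=\cf(|P|)$. Choose a continuous increasing sequence
$(P_\alpha)_{\alpha\le\sigma}$ from $\emptyset$ to $P$ whose successor terms are
$\kappa$-sub-orderings of size $<|P|$. These have the $\kappa^+$-FN by Lemma
\ref{hered} and the induction hypothesis.

By Lemma \ref{chain}, each $P_\alpha$ is a $\kappa$-sub-ordering or a union of
$\kappa$ of them. So $P_\alpha\le_{\kappa^+}P$. Lemma \ref{basic},\,b) for
$\kappa^+$ now shows, by induction on $\alpha\le\sigma$, that each $P_\alpha$ has
the $\kappa^+$-FN.
\end{proof}

\section{Approachability and very weak square}\label{square}

When $2^{<\kappa}=\kappa$, almost freeness can be omitted from our criterion, and
the criterion can be stated without elementary submodels.

\begin{Thm}\label{explicit}
Suppose that $2^{<\kappa}=\kappa\le\lambda$. The following are equivalent:
\begin{enumerate}
\item[\rm a)] $\FS(\kappa,\lambda)$;
\item[\rm b)] for each regular $\nu\in(\kappa,\lambda]$ there are a sequence
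$(a_\alpha)_{\alpha<\nu}$ in $[\nu]^{<\kappa}$ and a club $D\subseteq\nu$ such
that every ladder on every $\delta\in D\cap E^\nu_\kappa$ has a cofinal subset
whose proper initial segments all belong to $\{a_\alpha:\alpha<\delta\}$;
\item[\rm c)] no regular $\nu\in(\kappa,\lambda]$ carries an evasive
$\kappa$-ladder system.
\end{enumerate}
\end{Thm}
\begin{proof}
a)$\Rightarrow$b). Define $S\subseteq E^\nu_\kappa$ and ladders $A_\delta$ by
recursion. Let $\cF_\delta=\bigcup_{\gamma\in S\cap\delta}[A_\gamma]^{<\kappa}$.
If some ladder on $\delta\in E^\nu_\kappa$ has no cofinal subset with all proper
initial segments in $\cF_\delta$, put $\delta$ into $S$ and let $A_\delta$ be
such a ladder. Each $\cF_\delta$ has size $<\nu$. So if $S$ is non-stationary,
any sequence of length $\nu$ in $[\nu]^{<\kappa}$ listing all members of the
$\cF_\delta$ satisfies b) on a club.

If $S$ is stationary, we contradict Theorem \ref{main} by showing that
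$(A_\delta)_{\delta\in S}$ is thin. Let $M$ be a model containing this system. By
m1), m2) and $2^{<\kappa}=\kappa$, we have $[M]^{<\kappa}\subseteq M$. Suppose
that $\delta\in S\setminus M$ and $|A_\delta\cap M|=\kappa$. Any proper initial
segment $b$ of $A_\delta\cap M$ belongs to $M$, and hence so does the least
$\gamma\in S$ with $b\subseteq A_\gamma$. Thus $\gamma<\delta$ and
$b\in\cF_\delta$. This contradicts the choice of $A_\delta$.

b)$\Rightarrow$c). Let a system $(A_\delta)_{\delta\in S}$ on $\nu$, a large
$\chi$ and $x\in\cH(\chi)$ be given. For small $b\subseteq\nu$, let $N(b)$ be the
least $N\supseteq b$ with $\cl(N)=N$ and $[N]^{<\kappa}\subseteq N$. It has size
$\kappa$ and increases with $b$. Choose $\delta\in S\cap D$ such that
$N(a_\alpha)\cap\nu\subseteq\delta$ for all $\alpha<\delta$, and take a cofinal
$B\subseteq A_\delta$ as in b). Then $M=\bigcup_{\beta<\delta}N(B\cap\beta)$ has
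size $\kappa$ and satisfies $\cl(M)=M$ and $[M]^{<\kappa}\subseteq M$. By Lemma
\ref{closure} it is a model. It catches the system, since
$B\subseteq M\cap\nu\subseteq\delta$.

Finally, c)$\Rightarrow$a) follows from Theorem \ref{main}.
\end{proof}

Condition b) implies $E^\nu_\kappa\in I[\nu]$. Starting from infinitely many
supercompact cardinals, Jakob and Levine \cite{JL} obtained, for each $n\ge1$, a
model of GCH in which
$E^{\aleph_{\omega+1}}_{\aleph_n}\notin I[\aleph_{\omega+1}]$. There
$\FS(\aleph_n,\aleph_{\omega+1})$ fails. So for $\kappa=\aleph_n$, the
$\kappa^+$-FN in Theorem \ref{plus} cannot be improved to the $\kappa$-FN.

We now show that $\Box^{***}_{\kappa,\mu}$ itself can be recovered from the
characterization, with no assumption on $2^{<\kappa}$. The proof uses covering
matrices (see Sharon and Viale \cite{SV}). Claim \ref{bound} below is a local
form of a stabilization argument of Lambie-Hanson and Stejskalov\'a
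\cite[Lemma 4.6]{LS}, which rests on Shelah's club guessing; compare also
\cite{Sh1008}.

\begin{Thm}\label{necessary}
Let $\cf(\mu)<\kappa<\mu$. Suppose that $\cf([\theta]^{<\kappa})=\theta$ and
$\FS(\theta,\mu^+)$ hold for each regular $\theta\in[\kappa,\mu)$. Then
$\Box^{***}_{\kappa,\mu}$ holds.
\end{Thm}
\begin{proof}
Let $\sigma=\cf(\mu)$, and let $(\mu_n)_{n<\sigma}$ be an increasing sequence of
regular cardinals cofinal in $\mu$, with $\mu_0\ge\kappa$. There are sets
$D(\beta,n)$, for $\beta<\mu^+$ and $n<\sigma$, such that
\begin{enumerate}
\item[d1)] $(D(\beta,n))_{n<\sigma}$ is increasing with union $\beta$, and
$|D(\beta,n)|\le\mu_n$;
\item[d2)] if $\beta$ is a limit, some $D(\beta,n)$ includes a club of $\beta$;
\item[d3)] if $\alpha\in D(\beta,n)$, then $D(\alpha,n)\subseteq D(\beta,n)$.
\end{enumerate}
Indeed, by recursion on $\beta$, take sets $D_0(\beta,n)$ satisfying d1) and d2),
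and put
$D(\beta,n)=D_0(\beta,n)\cup\bigcup_{\alpha\in D_0(\beta,n)}D(\alpha,n)$.

The families $J_\beta=\bigcup_{n<\sigma}\cP(D(\beta,n))$ increase with $\beta$.
Call a limit $\delta<\mu^+$ \emph{covered} if it has a cofinal subset $C$ with
$[C]^{<\kappa}\subseteq\bigcup_{\beta<\delta}J_\beta$. Call a limit
$\delta\le\mu^+$ \emph{unstable} if, for some small $Y$, the sequence
$(J_\beta\cap\cP(Y))_{\beta<\delta}$ is not eventually constant.

\begin{Claim}\label{stable}
A covered ordinal of cofinality $\ge\kappa$ is not unstable.
\end{Claim}
\begin{cproof}
Otherwise, with $C$ and $Y$ as above, choose increasing $\beta_i\in C$,
$i<\kappa$, such that $\{\beta_j:j<i\}\in J_{\beta_i}$ and the families
$J_{\beta_i}\cap\cP(Y)$ strictly increase. There are $n<\sigma$ and an unbounded
$I\subseteq\kappa$ with $\{\beta_j:j<i\}\subseteq D(\beta_i,n)$ for all $i\in I$.
For each $m\ge n$, the sequence $(D(\beta_i,m)\cap Y)_{i\in I}$ is increasing by
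d3), so it is eventually constant. As $\sigma<\kappa$, the sequence
$(J_{\beta_i}\cap\cP(Y))_{i\in I}$ is eventually constant too, a contradiction.
\end{cproof}

\begin{Claim}\label{bound}
No $\delta\le\mu^+$ of cofinality $>\kappa^{++}$ is unstable.
\end{Claim}
\begin{cproof}
By Shelah's club guessing theorem \cite[Chapter III]{ShCA}, there are ladders
$G_\eta$ on the ordinals $\eta\in E^{\kappa^{++}}_\kappa$ such that every club of
$\kappa^{++}$ includes one of them. Suppose that $Y$ shows $\delta$ to be
unstable. Construct a continuous increasing sequence
$(\gamma_\varepsilon)_{\varepsilon<\kappa^{++}}$ below $\delta$, choosing
$\gamma_{\varepsilon+1}$ so large that
\begin{itemize}
\item $J_{\gamma_{\varepsilon+1}}\cap\cP(Y)\ne J_{\gamma_\varepsilon}\cap\cP(Y)$;
\item for each $\eta$, if $\{\gamma_\zeta:\zeta\in G_\eta\cap\varepsilon\}$ lies
in $\bigcup_{\beta<\delta}J_\beta$, then it lies in $J_{\gamma_{\varepsilon+1}}$.
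\end{itemize}
The supremum $\gamma$ of this sequence is below $\delta$. By d2), there is $\eta$
such that $C=\{\gamma_\zeta:\zeta\in G_\eta\}$ lies in $J_\gamma$. By the second
requirement, $C$ shows that $\gamma_\eta$ is covered. By the first, $\gamma_\eta$
is unstable. This contradicts Claim \ref{stable}.
\end{cproof}

For regular $\theta\in[\kappa,\mu)$, let $B_\theta$ be the set of ordinals in
$E^{\mu^+}_\theta$ that are not covered.

\begin{Claim}
Every $B_\theta$ is non-stationary.
\end{Claim}
\begin{cproof}
Otherwise we can choose $\theta$ and a club $E\subseteq\mu^+$ such that
$B_\theta$ is stationary and no member of $E\cup\{\mu^+\}$ of cofinality
$>\theta$ is unstable. Indeed, if some $B_\theta$ with $\theta\ge\kappa^{++}$ is
stationary, this follows from Claim \ref{bound}. If not, take the largest
$\theta$ with $B_\theta$ stationary, take $E$ disjoint from all $B_{\theta'}$
with $\theta'>\theta$, and use Claim \ref{stable} on $E$ and Claim \ref{bound} at
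$\mu^+$.

We show that any $\theta$-ladder system $(A_\delta)_{\delta\in S}$ with
$S=B_\theta\cap E$ is thin with respect to $V_\theta$-like models. This
contradicts Theorem \ref{main} for $\theta$. Let $M$ be $V_\theta$-like and
contain $\theta$, $\kappa$, $E$ and the matrix of the sets $D(\beta,n)$. Suppose
that $\delta\in S\setminus M$ and $|A_\delta\cap M|=\theta$.

Let $\gamma\le\mu^+$ be the least ordinal in $M$ above $\delta$. Then
$M\cap\gamma\subseteq\delta$ and $\cf(\gamma)>\theta$. The ordinal
$\sup(E\cap\gamma)$ lies in $M$ and is at least $\delta$, so it equals $\gamma$.
Hence $\gamma\in E\cup\{\mu^+\}$, and $\gamma$ is not unstable.

Since $\sigma<\theta$, there is $n$ such that $C=M\cap D(\delta,n)$ is cofinal in
$\delta$. Let $b\in[C]^{<\kappa}$. It is included in an element of $M$ of size
$<\theta$. Since $\cf([\theta]^{<\kappa})=\theta\subseteq M$, it is then included
in some $Y\in M$ of size $<\kappa$. By elementarity there is
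$\beta_0\in M\cap\gamma\subseteq\delta$ such that $J_\beta\cap\cP(Y)$ is constant
for $\beta_0\le\beta<\gamma$. So $b\in J_\delta\cap\cP(Y)\subseteq J_{\beta_0}$.
Thus $\delta$ is covered, contrary to $\delta\in B_\theta$.
\end{cproof}

So, on a club, all ordinals of cofinality $\ge\kappa$ are covered. For each
$\beta$ and $n$, choose a cofinal subset of $[D(\beta,n)]^{<\kappa}$ of size
$\le\mu_n$, and list the members of all these families as
$(C_{\alpha+1})_{\alpha<\mu^+}$. For club many $\delta$, all members of the
families with $\beta<\delta$ are listed before $\delta$. For covered $\delta$,
let $C_\delta$ be a set showing that $\delta$ is covered, and let the remaining
$C_\alpha$ be empty. This sequence and the intersection of the two clubs witness
$\Box^{***}_{\kappa,\mu}$.
\end{proof}

Since $\cf([\aleph_m]^{<\aleph_n})=\aleph_m$ for $1\le n\le m<\omega$, Theorems
\ref{drop} and \ref{necessary} give the following in ZFC.

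\begin{Cor}
$\FS(\aleph_n,\aleph_{\omega+1})$ holds for all $1\le n<\omega$ if and only if
$\Box^{***}_{\aleph_n,\aleph_\omega}$ holds for all $1\le n<\omega$.\qed
\end{Cor}

We do not know whether the equivalence of a) and c) in Theorem \ref{explicit}
needs $2^{<\kappa}=\kappa$. The question seems close to Shelah's problem of
whether the set of non-approachable points can reflect at small cofinalities when
the continuum is large (see \cite{Sh1008}).

\begin{Problem}
Can ``almost free'' be omitted from Theorem \ref{main},\,{\rm d)} when
$2^{<\kappa}>\kappa$?
\end{Problem}

\end{document}
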